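\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Cluster categories with a given endomorphism algebra.]{Mutation and non-uniqueness of $2$-Calabi--Yau categories with a given cluster tilting endomorphism algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $2$-Calabi--Yau triangulated category is not determined by the endomorphism algebra of a cluster tilting object. We construct a finite-dimensional algebra with seven simple modules which is such an endomorphism algebra in uncountably many pairwise inequivalent cluster categories. These categories are separated by a single mutation. In particular, the Jacobian algebra of a quiver with potential does not determine the Jacobian algebra of its mutation, which answers a question of Derksen, Weyman and Zelevinsky. The construction gives families of arbitrarily large dimension, whose very general members have non-degenerate potentials. It also shows that no bounded number of mutations suffices to recognize a cluster category from endomorphism algebras.
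\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

Cluster tilting objects, which go back to \cite{BMRRT}, are among the basic sources of cotorsion pairs on triangulated categories. If $T$ is a cluster tilting object in a Hom-finite $2$-Calabi--Yau triangulated category $\mathscr{C}$, then $(\add T,\add T)$ is a cotorsion pair, and its heart $\mathscr{C}/\add T$ is the category of finite-dimensional modules over $\End(T)$ \cite{KR1,KZ}. Iyama and Yoshino \cite{IY} showed how to exchange an indecomposable summand $T_v$ of $T$, to obtain a new cluster tilting object $\mu_vT$. Nakaoka and Palu \cite{NP} extended this mutation to cotorsion pairs on extriangulated categories, using the shift of the homotopy category of a Hovey twin cotorsion pair.

Mutation is defined in the ambient category, while computations are usually made in the heart. This raises two questions.
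\begin{enumerate}
\item[(Q1)] Does the algebra $\End(T)$ determine $\mathscr{C}$ up to triangle equivalence?
\item[(Q2)] Does it at least determine the algebra $\End(\mu_vT)$?
\end{enumerate}
The first is the recognition problem for $2$-Calabi--Yau categories; see \cite{KR2,BIRS,Re} for its background. For Jacobian algebras of quivers with potentials, the second was asked by Derksen, Weyman and Zelevinsky \cite[Section~12]{DWZ}. The closest earlier results known to us are positive ones.
\begin{itemize}
\item Keller and Reiten \cite{KR2} answered (Q1) affirmatively for algebraic categories when the quiver of $\End(T)$ is acyclic. The derived Auslander--Iyama correspondence of Jasso and Muro \cite{JM} does so when $\End(T)$ is self-injective.
\item Buan, Iyama, Reiten and Smith \cite{BIRS} computed $\End(\mu_vT)$ from a potential for $\End(T)$, under an additional glueing condition at $v$.
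\item Hua and Zhou \cite{HZ} showed that a reduced Jacobi-finite potential over $\mathbb{C}$ is determined up to right equivalence by its Jacobian algebra {\it together with} its class in the zeroth Hochschild homology of this algebra.
\end{itemize}

In this article, we answer both questions in the negative. The counterexamples are cluster categories of Jacobi-finite quivers with potentials, without loops or $2$-cycles. For each $n\ge2$, we construct a quiver $Q$ with $3n+1$ vertices and potentials $W_s$, indexed by the $n$-tuples $s$ of non-zero scalars, with the following properties.
\begin{enumerate}
\item[(1)] The Jacobian algebra of $(Q,W_s)$ does not depend on $s$.
\item[(2)] After one mutation, the Jacobian algebra determines $s$ up to a common factor and a permutation (Theorem~\ref{ThmIso}).
\item[(3)] Over an uncountable algebraically closed field, the associated cluster categories fall into uncountably many equivalence classes. This remains true if we keep only the non-degenerate $W_s$ (Theorem~\ref{ThmMain}).
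\end{enumerate}
A variant gives inequivalent categories in which the endomorphism algebras agree along all mutation sequences of a prescribed length (Theorem~\ref{ThmDepth}).

The idea is as follows. Multiplying a potential by a non-zero scalar changes neither its Jacobian algebra nor its cluster category, although it may change its right equivalence class. This is the reason for the notion of weak right equivalence in \cite{GLS}, and it occurs for Labardini-Fragoso's potential on the Markov quiver \cite{La}. We connect several copies of this quiver, and give each copy its own scalar. As long as the copies share no arrow, the Jacobian ideal sees none of the scalars. Mutation at a common vertex creates terms which link the copies, and the ratios of the scalars become invariants of the algebra.

Section~\ref{section_QP} collects what we need on quivers with potentials. The family and its mutations are computed in Section~\ref{section_Family}, and the mutated algebras are classified in Section~\ref{section_Iso}. Cluster categories are treated in Section~\ref{section_Cat}.

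Throughout, $K$ is a field, and all algebras and functors are $K$-linear. Paths are composed from left to right. If $K$ is uncountable, we say that a property holds for {\it very general} $s\in(K^\times)^n$ if it holds outside a countable union of proper Zariski closed subsets. Such a union is never the whole of $(K^\times)^n$.

\section{Quivers with potentials}\label{section_QP}

\subsection{Mutation}
We follow \cite{DWZ}. Let $Q$ be a finite quiver without loops, let $\widehat{KQ}$ be its complete path algebra, and let $\m$ be the ideal generated by the arrows. A {\it potential} $W$ is a possibly infinite linear combination of cycles of positive length, considered up to cyclic equivalence. The pair $(Q,W)$ is called a QP. For an arrow $\alpha$, the cyclic derivative $\partial_\alpha$ sends a cycle $w$ to the sum of the paths $w''w'$ over all decompositions $w=w'\alpha w''$. Let $I(W)$ be the closure of the ideal generated by all $\partial_\alpha W$. The {\it Jacobian algebra} is
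\[ J(Q,W)=\widehat{KQ}/I(W), \]
and $(Q,W)$ is {\it Jacobi-finite} if this algebra is finite-dimensional.

A {\it right equivalence} is a continuous isomorphism of complete path algebras which fixes the vertices and carries one potential to the other. Every QP is right equivalent to the direct sum of a {\it trivial} QP, with potential $\sum g_mh_m$ in which each arrow occurs once, and a {\it reduced} QP, with potential in $\m^3$. The reduced part is unique up to right equivalence \cite[Theorem~4.6]{DWZ}.

\begin{definition}\label{DefMut}
Let $v$ be a vertex lying on no $2$-cycle. For each arrow $\alpha$ ending at $v$ and each arrow $\beta$ starting at $v$, add an arrow $[\alpha\beta]$ parallel to $\alpha\beta$. Then replace each arrow $\gamma$ incident to $v$ by an arrow $\gamma^\ast$ in the opposite direction. Let $[W]$ be obtained from $W$ by replacing each passage $\alpha\beta$ through $v$ by $[\alpha\beta]$. The {\it premutation} of $(Q,W)$ is the new quiver with the potential
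\[ [W]+\sum_{\alpha,\beta}[\alpha\beta]\beta^\ast\alpha^\ast, \]
and the {\it mutation} $\mu_v(Q,W)$ is its reduced part. We call $(Q,W)$ {\it non-degenerate} if neither it nor any of its iterated mutations has a $2$-cycle.
\end{definition}

\begin{fact}\label{FactDWZ}
The following are shown in \cite[Theorem~5.2, Corollary~6.6, Proposition~7.3]{DWZ}.
\begin{enumerate}
\item[{\rm (1)}] Mutation is well-defined on right equivalence classes, and preserves Jacobi-finiteness.
\item[{\rm (2)}] Assume that $K$ is infinite and that $Q$ has no $2$-cycles. For each finite sequence of vertices, there is a non-zero polynomial $F$ in the coefficients of finitely many cycles, such that if $F(W)\ne0$, then the successive mutations of $(Q,W)$ along this sequence have no $2$-cycles.
\end{enumerate}
\end{fact}

The {\it restriction} of $(Q,W)$ to a set $E$ of vertices is the full subquiver on $E$, with those terms of $W$ which only visit $E$. Its Jacobian algebra is the quotient of $J(Q,W)$ by the closed ideal generated by the vertices outside $E$.

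\begin{remark}\label{RemScale}
We shall use two compatibilities (cf. \cite{GLS,La}).
\begin{enumerate}
\item[(1)] If $\mu_v(Q,W)=(Q',W')$ and $\sigma\in K^\times$, then $\mu_v(Q,\sigma W)$ is right equivalent to $(Q',\sigma W')$. Indeed, multiplying the arrows $\alpha^\ast$ in Definition~\ref{DefMut} by $\sigma$ turns the premutation of $\sigma W$ into $\sigma$ times that of $W$.
\item[(2)] Mutation at $v\in E$ commutes with restriction to $E$, up to right equivalence. Indeed, this is clear for premutation, and restriction preserves right equivalences, trivial QPs and reduced QPs.
\end{enumerate}
\end{remark}

All the reduced parts in this article are computed by the following lemma.

\begin{lemma}\label{LemReduce}
Consider a potential
\[ U=\sum_m g_m(\sigma_mh_m-p_m)+U_0, \]
where the $g_m,h_m$ are pairwise distinct arrows and $\sigma_m\in K^\times$. Suppose that each $p_m\in\m^2$ involves none of these arrows, and that $U_0\in\m^3$ involves no $g_m$. Then the reduced part is obtained by deleting the arrows $g_m,h_m$ and substituting $\sigma_m^{-1}p_m$ for $h_m$ in $U_0$.
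\end{lemma}
\begin{proof}
Let $U_1$ be the result of this substitution. The automorphism $h_m\mapsto\sigma_m^{-1}(h_m+p_m)$ sends $U$ to a potential cyclically equivalent to
\[ \sum_mg_mh_m+\sum_mu_mh_m+U_1, \]
where the $u_m\in\m^2$ involve none of the arrows $g_l$. The automorphism $g_m\mapsto g_m-u_m$ removes the second sum.
\end{proof}

\subsection{Non-degeneracy in families}

\begin{lemma}\label{LemGeneric}
Assume that $K$ is uncountable and algebraically closed, and that $Q$ has no $2$-cycles. Let $V_1,\dots,V_n$ be potentials, and put $W=\sum V_i$. Suppose that, modulo $I(W)$ and cyclic equivalence, every cycle of positive length is a linear combination of the $V_i$. Then $\sum s_iV_i$ is non-degenerate for very general $s$.
\end{lemma}
\begin{proof}
Fix a sequence of vertices, and take $F$ as in Fact~\ref{FactDWZ} (2). For $d$ large, $F$ is a function on the finite-dimensional space $P$ of potentials modulo $\m^d$ and cyclic equivalence. Let $G$ be the group of automorphisms of $\widehat{KQ}/\m^d$ fixing the vertices. An element of $G$ is given by the images of the arrows, so $G$ is an open subset of an affine space. Consider the morphism
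\[ G\times K^n\to P\ ;\ (\varphi,s)\mapsto\varphi\big(\textstyle\sum s_iV_i\big). \]
The image of its differential at $(\mathrm{id},(1,\dots,1))$ is spanned by the $V_i$ and by the elements $\eta\,\partial_\alpha W$, where $\eta$ is a path parallel to an arrow $\alpha$. The latter span the image of $I(W)$ in $P$. By assumption the differential is thus surjective, and the morphism is dominant.

Hence there is some $\varphi$ for which the polynomial $s\mapsto F(\varphi(\sum s_iV_i))$ is non-zero. Since $\varphi$ lifts to an automorphism of $\widehat{KQ}$, no $2$-cycle appears along the given sequence when $s$ is not a zero of this polynomial. There are only countably many sequences.
\end{proof}

\section{A family with constant Jacobian algebra}\label{section_Family}

\subsection{The Markov quiver}
Let $M$ be the quiver with vertices $1,2,3$ and arrows
\[ a_m\colon1\to2,\qquad b_m\colon2\to3,\qquad c_m\colon3\to1\qquad(m=1,2). \]
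We use the potential associated in \cite{La} with the once-punctured torus:
\[ V=a_1b_1c_1+a_2b_2c_2+H,\qquad H=a_1b_2c_1a_2b_1c_2. \]
The Jacobi-finiteness of $(M,V)$ is well-known. We include a proof, since it also describes the cycles.

\begin{lemma}\label{LemMarkov}
\begin{enumerate}
\item[{\rm (1)}] Every path of length at least $7$ belongs to $I(V)$.
\item[{\rm (2)}] Modulo $I(V)$ and cyclic equivalence, every cycle of positive length is a scalar multiple of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
A path is determined by its source and the word formed by the indices of its arrows. Call the path {\it straight} if this word is constant, {\it alternating} if consecutive indices always differ, and {\it mixed} otherwise. Write $\{m,l\}=\{1,2\}$. The six cyclic derivatives of $V$ say that, modulo $I(V)$, a subword $mm$ and a subword $lmlml$ may be exchanged, at the cost of a sign.

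A mixed path contains a subword $mml$ or $lmm$. These can be replaced by $lmlmll$ and $llmlml$, respectively. So every mixed path is congruent, up to sign, to arbitrarily long mixed paths, and hence belongs to the closed ideal $I(V)$. The word $mmmm$ can be replaced by $lmlmlmm$, and the word $lmlmlml$ by $mmml$. Both results are mixed. Thus straight paths of length at least $4$ and alternating paths of length at least $7$ belong to $I(V)$. This shows (1).

The length of a cycle is a multiple of $3$, and an alternating cycle of length $3$ has a mixed rotation. So the only cycles left are $a_1b_1c_1$, $a_2b_2c_2$ and $H$, up to rotation. The element $(\partial_{c_m}V)c_m$ gives $a_mb_mc_m\equiv-H$. Hence $V\equiv-H$, and (2) follows.
\end{proof}

\subsection{Connecting several copies}
In the rest of this article, fix $n\ge2$. Take $n$ copies $(M^i,V^i)$ of $(M,V)$, with vertices $1_i,2_i,3_i$ and arrows $a^i_m,b^i_m,c^i_m$. An upper index $i$ or $j$ always labels a copy. We omit the label when only one copy is involved.

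\begin{definition}\label{DefGamma}
For $N\ge1$, let $\Gamma_N$ be the quiver obtained from the disjoint union of the $M^i$ by adding a vertex $0$ and, for each $i$, a path of $N$ new arrows from $1_i$ to $0$ through $N-1$ new vertices. We call these paths the {\it tails}. For $s\in(K^\times)^n$, put
\[ V_s=\sum_{i=1}^ns_iV^i. \]
\end{definition}

\begin{proposition}\label{PropGamma}
The QP $(\Gamma_N,V_s)$ is Jacobi-finite for every $s$. If $K$ is uncountable and algebraically closed, it is non-degenerate for very general $s$.
\end{proposition}
\begin{proof}
A path of $\Gamma_N$ consists of a path in some $M^i$ followed by a part of a tail, where either piece may be absent. So the first assertion follows from Lemma~\ref{LemMarkov} (1). Every cycle of positive length lies in some $M^i$, and the second assertion follows from Lemma~\ref{LemMarkov} (2) and Lemma~\ref{LemGeneric}.
\end{proof}

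\subsection{Two mutations of the family}

\begin{definition}\label{DefQ}
We define two QPs with vertices $0$ and $1_i,2_i,3_i$ $(1\le i\le n)$.
\begin{enumerate}
\item[(1)] The quiver $Q$ consists of the $M^i$ and of the arrows $e^i_1,e^i_2\colon2_i\to0$ and $f^i\colon0\to1_i$. Its potential is
\[ W_s=\sum_is_i\big(V^i-a^i_1e^i_1f^i-a^i_2e^i_2f^i\big). \]
\item[(2)] The quiver $Q'$ has the following arrows, where $m=1,2$ and $i\ne j$:
\[ x^i\colon1_i\to0,\quad y^i_m\colon0\to2_i,\quad b^i_m\colon2_i\to3_i,\quad c^i_m\colon3_i\to1_i,\quad g^{ij}_m\colon2_i\to1_j. \]
Consider the cycles
\[ D^i_m=x^iy^i_mb^i_mc^i_m,\qquad L^i=x^iy^i_1b^i_2c^i_1x^iy^i_2b^i_1c^i_2,\qquad G^{ij}_m=y^i_mg^{ij}_mx^j, \]
and put
\[ W'_s=\sum_i\big(D^i_1+D^i_2+s_i^{-1}L^i\big)+\sum_{i\ne j}\big(G^{ij}_1+G^{ij}_2\big). \]
\end{enumerate}
We write $\Lambda_s=J(Q',W'_s)$.
\end{definition}

Neither quiver has loops or $2$-cycles. The pictures below show one copy in $\Gamma_1$, in $Q$ and in $Q'$, with $\Rightarrow$ standing for two arrows. The arrows $g^{ij}_m$ run between different copies and are not drawn.
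\[
\xymatrix@C=1.1em{ & 3\ar@{=>}[dl]_{c} & \\ 1\ar@{=>}[rr]^{a}\ar[dr]_{d} && 2\ar@{=>}[ul]_{b} \\ & 0 & }
\qquad
\xymatrix@C=1.1em{ & 3\ar@{=>}[dl]_{c} & \\ 1\ar@{=>}[rr]^{a} && 2\ar@{=>}[ul]_{b}\ar@{=>}[dl]^{e} \\ & 0\ar[ul]^{f} & }
\qquad
\xymatrix@C=1.1em{ & 3\ar@{=>}[dl]_{c} & \\ 1\ar[dr]_{x} && 2\ar@{=>}[ul]_{b} \\ & 0\ar@{=>}[ur]_{y} & }
\]

\begin{proposition}\label{PropMutations}
Up to right equivalence, the following hold.
\begin{enumerate}
\item[{\rm (1)}] Mutating $(\Gamma_1,V_s)$ at $1_1,\dots,1_n$ gives $(Q,W_s)$, after the names of $2_i$ and $3_i$ are exchanged for each $i$.
\item[{\rm (2)}] $\mu_0(Q,W_s)=(Q',W'_s)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The mutation at $1_i$ only affects the $i$-th copy and its tail $d\colon1_i\to0$. Put $\sigma=s_i$. The part of the premutated potential coming from this copy is
\[ \sigma\Big(\sum_m[c_ma_m]b_m+b_2[c_1a_2]b_1[c_2a_1]\Big)+\sum_{l,m}[c_la_m]a_m^\ast c_l^\ast+\sum_l[c_ld]d^\ast c_l^\ast. \]
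By Lemma~\ref{LemReduce}, we delete $[c_ma_m]$ and $b_m$, and substitute $-\sigma^{-1}a_m^\ast c_m^\ast$ for $b_m$. This gives
\[ [c_1a_2]a_2^\ast c_1^\ast+[c_2a_1]a_1^\ast c_2^\ast+\sigma^{-1}a_2^\ast c_2^\ast[c_1a_2]a_1^\ast c_1^\ast[c_2a_1]+\sum_l[c_ld]d^\ast c_l^\ast. \]
Rename the arrows $c_l^\ast,\ [c_1a_2],\ [c_2a_1],\ a_2^\ast,\ a_1^\ast,\ [c_ld],\ d^\ast$ as $a_l,\ b_1,\ b_2,\ c_1,\ c_2,\ e_l,\ f$, in this order. Up to rotation, the potential becomes
\[ a_1b_1c_1+a_2b_2c_2+\sigma^{-1}H+a_1e_1f+a_2e_2f. \]
The automorphism $c_m\mapsto\sigma c_m$, $f\mapsto-\sigma f$ turns it into $\sigma(V-a_1e_1f-a_2e_2f)$.

(2) Put $g^{ij}_m=[e^i_mf^j]$ for all $i,j$, and put $x^j=(f^j)^\ast$, $y^i_m=(e^i_m)^\ast$. The premutated potential is
\[ \sum_{i,m}g^{ii}_m\big(x^iy^i_m-s_ia^i_m\big)+\sum_is_iV^i+\sum_{i\ne j}\big(G^{ij}_1+G^{ij}_2\big). \]
By Lemma~\ref{LemReduce}, we delete $g^{ii}_m$ and $a^i_m$, and substitute $s_i^{-1}x^iy^i_m$ for $a^i_m$. Each cubic term of $V^i$ contains one arrow $a^i_m$, while the term $H$ contains two. So $s_iV^i$ becomes $D^i_1+D^i_2+s_i^{-1}L^i$.
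\end{proof}

\begin{corollary}\label{CorConstant}
The ideal $I(W_s)\subseteq\widehat{KQ}$ does not depend on $s$. The algebra $A=J(Q,W_s)$ and the algebras $\Lambda_s$ are finite-dimensional.
\end{corollary}
\begin{proof}
Each arrow $\alpha$ of $Q$ occurs in only one of the $n$ summands of $W_s$. Hence $\partial_\alpha W_s$ depends on $s$ only through a non-zero factor. Finite-dimensionality follows from Propositions~\ref{PropGamma} and \ref{PropMutations}, together with Fact~\ref{FactDWZ} (1).
\end{proof}

\section{Classification of the mutated algebras}\label{section_Iso}

In this section, $K$ is an arbitrary field. Put $I_t=I(W'_t)\subseteq\widehat{KQ'}$ for $t\in(K^\times)^n$.

\subsection{Two properties of the Jacobian ideal}
The cyclic derivatives of $L^i$ are sums of paths of length $7$. Leaving these out, we have the following congruences modulo $\m^4$.
\begin{equation}\label{EqDer}
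\begin{aligned}
\partial_{c^i_m}W'_t&\equiv x^iy^i_mb^i_m,\\
\partial_{b^i_m}W'_t&\equiv c^i_mx^iy^i_m,\\
\partial_{y^i_m}W'_t&\equiv b^i_mc^i_mx^i+\textstyle\sum_{j\ne i}g^{ij}_mx^j,\\
\partial_{x^j}W'_t&\equiv\textstyle\sum_my^j_mb^j_mc^j_m+\sum_{i\ne j}\sum_my^i_mg^{ij}_m,\\
\partial_{g^{ij}_m}W'_t&\equiv x^jy^i_m.
\end{aligned}
\end{equation}

\begin{lemma}\label{LemLow}
Let $(u,v)$ be one of the pairs of vertices $(1_i,3_i)$, $(3_i,2_i)$, $(2_i,0)$, $(0,1_i)$. Let $z\in I_t$ be a combination of paths from $u$ to $v$. Then, modulo $\m^4$, the element $z$ is a linear combination of the $\partial_\alpha W'_t$ for the arrows $\alpha\colon v\to u$.
\end{lemma}
\begin{proof}
Modulo $\m^4$, the ideal $I_t$ is spanned by the cyclic derivatives and their products with one arrow. Such a product is congruent to a combination of paths of length $3$, each containing one of the paths of length $2$ in (\ref{EqDer}). These contain an arrow $g^{ij}_m$, or arrows from two different copies. On the other hand, the paths of length $3$ from $u$ to $v$ have the form $xyb$, $cxy$, $bcx$, $ybc$ respectively, with all three arrows in the $i$-th copy. So the products do not contribute to $z$.
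\end{proof}

For $z\in\widehat{KQ'}$ and a path $w$, let $\langle z,w\rangle$ denote the coefficient of $w$ in $z$.

\begin{lemma}\label{LemCoeff}
In the $i$-th copy, consider the paths
\[ p=xy_1b_1\quad\text{and}\quad q=xy_2b_1c_2xy_1b_2. \]
Then $\partial_{c_1}W'_t=p+t_i^{-1}q$, and every $z\in I_t$ satisfies $\langle z,q\rangle=t_i^{-1}\langle z,p\rangle$.
\end{lemma}
\begin{proof}
The first equality is read off from $D^i_1$ and $L^i$. For the second, by linearity and continuity we may assume $z=w(\partial_\alpha W'_t)w'$ for some paths $w,w'$. If $p$ or $q$ occurs in $z$, then some path $r$ occurring in $\partial_\alpha W'_t$ is a subpath of $p$ or of $q$.

The length of $r$ is $2$, $3$ or $7$. It is not $2$, since $p$ and $q$ only use arrows $x,y,b,c$ of one copy. The paths of length $3$ in (\ref{EqDer}) have equal lower indices, whereas each subpath of length $3$ of $q$ has both lower indices. So $r$ is not a proper subpath of $q$. It follows that $w,w'$ are trivial and that $\alpha$ is $c_1$ or $c_2$. Neither $p$ nor $q$ occurs in
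\[ \partial_{c_2}W'_t=xy_2b_2+t_i^{-1}xy_1b_2c_1xy_2b_1. \]
Hence $z=p+t_i^{-1}q$, which satisfies the required equality.
\end{proof}

\subsection{The isomorphism theorem}

\begin{definition}\label{DefSim}
For $s,t\in(K^\times)^n$, we write $s\sim t$ if there are $\rho\in K^\times$ and a permutation $\pi$ such that $s_i=\rho\,t_{\pi(i)}$ for all $i$.
\end{definition}

\begin{theorem}\label{ThmIso}
The algebras $\Lambda_s$ and $\Lambda_t$ are isomorphic if and only if $s\sim t$.
\end{theorem}
\begin{proof}
Permuting the copies permutes the entries of $s$. The automorphism which multiplies every $x^i$ by $\rho$ sends $W'_{\rho t}$ to $\rho W'_t$. This shows the ``if'' part.

Conversely, let $\psi\colon\Lambda_s\to\Lambda_t$ be an isomorphism.

\smallskip
\noindent\underline{Step 1: The vertices.}
After composing with an inner automorphism, $\psi$ permutes the idempotents of the vertices. Since $I_s,I_t\subseteq\m^2$, this permutation preserves the number of arrows between any two vertices. The $x^i$ are the only arrows of $Q'$ without a parallel arrow. So the permutation fixes $0$, and preserves the set of its predecessors $1_i$ and the set of its successors $2_i$. Each remaining vertex $3_i$ is adjacent only to $1_i$ and $2_i$. Thus the permutation comes from a permutation of the copies. Permuting the entries of $t$, we may assume that $\psi$ fixes all vertices.

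Lifting the images of the arrows, we obtain a continuous endomorphism $\varphi$ of $\widehat{KQ'}$ which fixes the vertices and satisfies $\varphi(I_s)\subseteq I_t$. Let $\varphi_1$ be its linear part. This is an automorphism, acting linearly on each set of parallel arrows.

The paths of length $2$ in $Q'$ go from $1_i$ to $2_j$, from $0$ to $3_i$ or $1_i$, from $2_i$ to $1_i$ or $0$, or from $3_i$ to $0$. None of them is parallel to an arrow. Hence $\varphi(\alpha)\equiv\varphi_1(\alpha)$ modulo $\m^3$ for each arrow $\alpha$, and
\[ \varphi(z)\equiv\varphi_1(z)\pmod{\m^4}\qquad\text{for all }z\in\m^2. \]
By Lemma~\ref{LemLow}, $\varphi_1$ therefore sends each right-hand side in the first four lines of (\ref{EqDer}) to a linear combination of the right-hand sides with the same endpoints.

\smallskip
\noindent\underline{Step 2: The linear part is diagonal.}
Work in the $i$-th copy. The element $\varphi_1(x)$ is a multiple of $x$. By the first line of (\ref{EqDer}), the product $\varphi_1(y_m)\varphi_1(b_m)$ lies in the span of $y_1b_1$ and $y_2b_2$. It is a tensor of rank one, hence a multiple of $y_1b_1$ or of $y_2b_2$. So $\varphi_1$ either rescales each of $y_1,y_2,b_1,b_2$, or exchanges their lower indices up to scalars.

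Exchanging the lower indices of $y^i_m,b^i_m,c^i_m$ and of all $g^{ij}_m$ $(j\ne i)$ preserves $W'_t$ up to cyclic equivalence. Composing with these symmetries where necessary, we may assume that $\varphi_1$ rescales all the $y^i_m$ and $b^i_m$. By the second line of (\ref{EqDer}), it then rescales the $c^i_m$ too.

If $\varphi_1$ rescales a path $w$, write $\varphi_1(w)=\xi(w)w$. Apply $\varphi_1$ to the third line of (\ref{EqDer}). The terms of length $3$ show that the result is $\xi(b^i_mc^i_mx^i)$ times the same element. The terms of length $2$ then show that $\varphi_1$ rescales $g^{ij}_m$, with $\xi(g^{ij}_mx^j)=\xi(b^i_mc^i_mx^i)$. Multiplying by $\xi(y^i_m)$, we obtain
\begin{equation}\label{EqLink1}
\xi(G^{ij}_m)=\xi(D^i_m)\qquad(i\ne j).
\end{equation}

\smallskip
\noindent\underline{Step 3: All copies are rescaled by the same factor.}
There is only one arrow from $1_j$ to $0$. So $\varphi_1$ sends the fourth line of (\ref{EqDer}) to a multiple of itself, and all its terms are rescaled by the same scalar. Multiplying by $\xi(x^j)$, we obtain
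\begin{equation}\label{EqLink2}
\xi(G^{ij}_m)=\xi(D^j_l)\qquad(i\ne j,\ \ l,m\in\{1,2\}).
\end{equation}
By (\ref{EqLink1}), (\ref{EqLink2}) and $n\ge2$, all the $\xi(D^i_m)$ have a common value $\rho\in K^\times$. The cycle $L^i$ contains the same arrows as $D^i_1$ and $D^i_2$ together, with the same multiplicities. Thus $\xi(L^i)=\rho^2$.

\smallskip
\noindent\underline{Step 4: Comparison of the parameters.}
Take $p,q$ in the $i$-th copy as in Lemma~\ref{LemCoeff}, and put
\[ z=\varphi(p)+s_i^{-1}\varphi(q)=\varphi(\partial_{c_1}W'_s)\in I_t. \]
Comparing lengths gives $\langle z,p\rangle=\xi(p)$ and $\langle\varphi(q),q\rangle=\xi(q)$.

We claim that $q$ does not occur in $\varphi(p)=\varphi(x)\varphi(y_1)\varphi(b_1)$. There are exactly three ways of cutting $q$ into paths parallel to $x$, $y_1$ and $b_1$:
\[ (x)(y_2)(b_1c_2xy_1b_2),\qquad(x)(y_2b_1c_2xy_1)(b_2),\qquad(xy_2b_1c_2x)(y_1)(b_2). \]
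The first requires $y_2$ to occur in $\varphi(y_1)$, and the other two require $b_2$ to occur in $\varphi(b_1)$. Both are excluded by Step 2, which proves the claim.

Lemma~\ref{LemCoeff} now gives $s_i^{-1}\xi(q)=t_i^{-1}\xi(p)$. Multiplying by $\xi(c_1)$, we get $s_i^{-1}\xi(L^i)=t_i^{-1}\xi(D^i_1)$, that is, $s_i^{-1}\rho^2=t_i^{-1}\rho$. Hence $s_i=\rho t_i$ for all $i$.
\end{proof}

\begin{corollary}\label{CorDWZ}
Assume that $K$ has more than two elements. There are two Jacobi-finite potentials on a quiver with seven vertices, without loops or $2$-cycles, which have the same Jacobian ideal, and whose mutations at some vertex have Jacobian algebras which are not isomorphic, nor even Morita equivalent.
\end{corollary}
\begin{proof}
Take $n=2$, $s=(1,1)$ and $t=(1,\tau)$ with $\tau\ne0,1$. Apply Corollary~\ref{CorConstant}, Proposition~\ref{PropMutations} (2) and Theorem~\ref{ThmIso}. Morita equivalent basic algebras are isomorphic.
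\end{proof}

\section{Cluster categories}\label{section_Cat}

In this section, $K$ is uncountable and algebraically closed.

\subsection{Inequivalent categories with the same heart}
Recall that a Hom-finite triangulated category $\mathscr{C}$ is {\it $2$-Calabi--Yau} if there are bifunctorial isomorphisms between $\mathscr{C}(X,Y[1])$ and the dual of $\mathscr{C}(Y,X[1])$. An object $X$ is {\it rigid} if $\mathscr{C}(X,X[1])=0$. An object $T$ is {\it cluster tilting} if $\add T$ consists exactly of the objects $X$ with $\mathscr{C}(T,X[1])=0$.

\begin{fact}\label{FactCat}
Let $(Q,W)$ be any Jacobi-finite QP, and let $\mathscr{C}(Q,W)$ be its cluster category, defined by the complete Ginzburg dg algebra.
\begin{enumerate}
\item[{\rm (1)}] {\rm (\cite{Am}, \cite[Appendix]{KY})} It is a Hom-finite, Krull--Schmidt, $2$-Calabi--Yau algebraic triangulated category. It has a canonical basic cluster tilting object $T=\bigoplus_vT_v$ with $\End(T)\cong J(Q,W)$. Right equivalent QPs give equivalent pairs $(\mathscr{C},T)$.
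\item[{\rm (2)}] {\rm (\cite[Theorem~3.2 and Section~4]{KY})} If $v$ lies on no $2$-cycle, there is a triangle equivalence $\mathscr{C}(\mu_v(Q,W))\to\mathscr{C}(Q,W)$ which sends the canonical cluster tilting object to $\mu_vT$.
\item[{\rm (3)}] {\rm (\cite[Theorem~2.3]{DK})} A rigid object is determined up to isomorphism by its index in $K_0(\add T)$. In particular, there are only countably many isomorphism classes of cluster tilting objects.
\end{enumerate}
\end{fact}

Return to the QPs of Definition~\ref{DefQ}. Put $\mathscr{C}_s=\mathscr{C}(Q,W_s)$, and let $T^s$ be its canonical cluster tilting object.

\begin{theorem}\label{ThmMain}
For any $n\ge2$, the following hold.
\begin{enumerate}
\item[{\rm (1)}] We have $\End(T^s)\cong A$ and $\End(\mu_0T^s)\cong\Lambda_s$ for every $s$.
\item[{\rm (2)}] For every $s$, the set of those $t$ for which $\mathscr{C}_t$ is triangle equivalent to $\mathscr{C}_s$ is contained in a countable union of classes for $\sim$.
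\item[{\rm (3)}] The algebra $A$ is the endomorphism algebra of a cluster tilting object in uncountably many pairwise inequivalent $2$-Calabi--Yau triangulated categories. These can all be chosen to be cluster categories of non-degenerate potentials on $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This follows from Corollary~\ref{CorConstant}, Proposition~\ref{PropMutations} (2) and Fact~\ref{FactCat} (1), (2).

(2) A triangle equivalence $\mathscr{C}_t\to\mathscr{C}_s$ sends $\mu_0T^t$ to a cluster tilting object of $\mathscr{C}_s$ with endomorphism algebra $\Lambda_t$. By Fact~\ref{FactCat} (3), only countably many algebras arise in this way, up to isomorphism. By Theorem~\ref{ThmIso}, each of them accounts for at most one class for $\sim$.

(3) By Propositions~\ref{PropGamma} and \ref{PropMutations}, the potential $W_s$ is non-degenerate for very general $s$. Since $n\ge2$, each class for $\sim$ is a proper closed subset of $(K^\times)^n$. By (2), given countably many of the categories $\mathscr{C}_t$, a very general $s$ gives a category equivalent to none of them.
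\end{proof}

\begin{remark}
Theorem~\ref{ThmMain} can be read in the framework of \cite[Section~7]{NP}. Put $\mathcal{I}=\add(\bigoplus_{v\ne0}T^s_v)$, and let $\mathcal{Z}\subseteq\mathscr{C}_s$ consist of the objects $X$ with $\mathscr{C}_s(\mathcal{I},X[1])=0$. Then $\mathcal{Z}$ is a Frobenius extriangulated category, and $((\mathcal{I},\mathcal{Z}),(\mathcal{Z},\mathcal{I}))$ is a Hovey twin cotorsion pair on it. The shift of its homotopy category $\mathcal{Z}/\mathcal{I}$ takes $T^s$ to $\mu_0T^s$. In $\mathscr{C}_s$, the heart of the cotorsion pair given by $T^s$ is $\operatorname{mod}A$ for every $s$, while that of the mutated cotorsion pair is $\operatorname{mod}\Lambda_s$. So mutation of cotorsion pairs does not descend to an operation on hearts.

The categories $\mathscr{C}_s$ cannot be told apart by their exchange graphs either. By \cite{AIR}, the cluster tilting objects of each $\mathscr{C}_s$ correspond to the support $\tau$-tilting $A$-modules, compatibly with mutation.
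\end{remark}

\begin{remark}
Corollary~\ref{CorDWZ} shows that some hypothesis such as the glueing condition of \cite{BIRS} is necessary. Theorem~\ref{ThmMain} shows that the Hochschild class in \cite{HZ} cannot be omitted, even if one only wants to recover the triangulated category.

We do not obtain the exact classification of the categories $\mathscr{C}_s$. The natural guess is that $\mathscr{C}_s$ and $\mathscr{C}_t$ are equivalent only if $s\sim t$. Our argument leaves a countable ambiguity, and this is why we assume $K$ uncountable.
\end{remark}

\subsection{Bounded sequences of mutations}
In view of Theorem~\ref{ThmMain} (1), one might try to repair (Q1) by also recording the endomorphism algebras of the cluster tilting objects near $T$. Longer tails rule this out. Put $\mathscr{D}_s=\mathscr{C}(\Gamma_N,V_s)$, and let $X^s$ be its canonical cluster tilting object. Let $S$ be the set of those $s$ for which $(\Gamma_N,V_s)$ is non-degenerate. It contains every very general $s$, by Proposition~\ref{PropGamma}.

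\begin{theorem}\label{ThmDepth}
Let $r\ge0$ and $N>2r$.
\begin{enumerate}
\item[{\rm (1)}] For any sequence of vertices $v_1,\dots,v_l$ with $l\le r$, the algebra
\[ \End(\mu_{v_l}\cdots\mu_{v_1}X^s) \]
does not depend on $s\in S$, up to isomorphism.
\item[{\rm (2)}] The categories $\mathscr{D}_s$ with $s\in S$ fall into uncountably many triangle equivalence classes.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Each tail has $N>2l$ arrows, and each vertex is an endpoint of at most two of them. So we can choose on each tail an arrow neither of whose endpoints is among $v_1,\dots,v_l$. Removing these $n$ arrows leaves $n+1$ components: one containing $0$, and one containing each $M^i$.

Each mutation in the sequence takes place inside one component, and leaves the chosen arrows unchanged. By Remark~\ref{RemScale} (1), the resulting QP is right equivalent to a fixed quiver with a potential
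\[ U_0+\sum_{i=1}^ns_iU_i, \]
where $U_0,\dots,U_n$ do not depend on $s$ and involve pairwise disjoint sets of arrows. As in Corollary~\ref{CorConstant}, its Jacobian ideal does not depend on $s$. We conclude by Fact~\ref{FactCat} (1), (2).

(2) Let $t\in S$, so that all iterated mutations of $(\Gamma_N,V_t)$ are defined. If we mutate at an interior vertex of a tail and then delete this vertex, that tail becomes shorter by one arrow and the potential is unchanged. By Remark~\ref{RemScale} (2), some iterated mutation of $(\Gamma_N,V_t)$ thus restricts to $(\Gamma_1,V_t)$. By the same remark and Proposition~\ref{PropMutations}, a further iterated mutation restricts to $(Q',W'_t)$. Hence $\mathscr{D}_t$ contains a cluster tilting object $Y$ such that
\[ \Lambda_t\cong\End(Y)/\End(Y)\,\varepsilon\,\End(Y) \]
for some idempotent $\varepsilon$.

For a fixed $s$, the category $\mathscr{D}_s$ has only countably many cluster tilting objects up to isomorphism, and each of their endomorphism algebras has only finitely many conjugacy classes of idempotents. By Theorem~\ref{ThmIso}, those $t\in S$ for which $\mathscr{D}_t$ is equivalent to $\mathscr{D}_s$ lie in countably many classes for $\sim$. We conclude as in the proof of Theorem~\ref{ThmMain} (3).
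\end{proof}

\begin{thebibliography}{BMRRT}

\bibitem[AIR]{AIR} Adachi, T.; Iyama, O.; Reiten, I.: \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014) no. 3, 415--452.

\bibitem[Am]{Am} Amiot, C.: \emph{Cluster categories for algebras of global dimension $2$ and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009) no. 6, 2525--2590.

\bibitem[BIRS]{BIRS} Buan, A. B.; Iyama, O.; Reiten, I.; Smith, D.: \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. \textbf{133} (2011) no. 4, 835--887.

\bibitem[BMRRT]{BMRRT} Buan, A. B.; Marsh, R.; Reineke, M.; Reiten, I.; Todorov, G.: \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006) no. 2, 572--618.

\bibitem[DK]{DK} Dehy, R.; Keller, B.: \emph{On the combinatorics of rigid objects in $2$-Calabi--Yau categories}, Int. Math. Res. Not. (2008) Art. ID rnn029.

\bibitem[DWZ]{DWZ} Derksen, H.; Weyman, J.; Zelevinsky, A.: \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. (N.S.) \textbf{14} (2008) no. 1, 59--119.

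\bibitem[GLS]{GLS} Geiss, C.; Labardini-Fragoso, D.; Schr\"oer, J.: \emph{The representation type of Jacobian algebras}, Adv. Math. \textbf{290} (2016) 364--452.

\bibitem[HZ]{HZ} Hua, Z.; Zhou, G.: \emph{Noncommutative Mather--Yau theorem and its applications to Calabi--Yau algebras}, arXiv:1803.06128.

\bibitem[IY]{IY} Iyama, O.; Yoshino, Y.: \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008) no. 1, 117--168.

\bibitem[JM]{JM} Jasso, G.; Muro, F.: \emph{The derived Auslander--Iyama correspondence}, with an appendix by B. Keller, arXiv:2208.14413.

\bibitem[KR1]{KR1} Keller, B.; Reiten, I.: \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. \textbf{211} (2007) no. 1, 123--151.

\bibitem[KR2]{KR2} Keller, B.; Reiten, I.: \emph{Acyclic Calabi--Yau categories}, with an appendix by M. Van den Bergh, Compos. Math. \textbf{144} (2008) no. 5, 1332--1348.

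\bibitem[KY]{KY} Keller, B.; Yang, D.: \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. \textbf{226} (2011) no. 3, 2118--2168.

\bibitem[KZ]{KZ} Koenig, S.; Zhu, B.: \emph{From triangulated categories to abelian categories: cluster tilting in a general framework}, Math. Z. \textbf{258} (2008) no. 1, 143--160.

\bibitem[La]{La} Labardini-Fragoso, D.: \emph{Quivers with potentials associated to triangulated surfaces}, Proc. Lond. Math. Soc. (3) \textbf{98} (2009) no. 3, 797--839.

\bibitem[NP]{NP} Nakaoka, H.; Palu, Y.: \emph{Mutation via Hovey twin cotorsion pairs and model structures in extriangulated categories}, arXiv:1605.05607.

\bibitem[Re]{Re} Reiten, I.: \emph{Cluster categories}, Proceedings of the International Congress of Mathematicians (Hyderabad, 2010), Vol. I, 558--594.

\end{thebibliography}
\end{document}
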